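\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[mathscr]{eucal}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{sublem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{cosa}[thm]{}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{subrems}[equation]{Remarks}
\numberwithin{equation}{thm}

\newcommand{\sE}{\mathscr E}
\newcommand{\sC}{\mathscr C}
\newcommand{\CO}{\mathcal O}
\newcommand{\CH}{\mathcal H}
\newcommand{\D}{\mathsf D}
\newcommand{\fc}{\mathsf C}
\newcommand{\M}{\mathsf M}
\newcommand{\W}{\mathsf W}
\newcommand{\dd}{\mathsf d}
\newcommand{\iso}{\xrightarrow{\ \sim\ }}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Br}{Bar}
\DeclareMathOperator{\str}{str}
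\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[The fundamental class of a flat scheme-map]{Verdier's isomorphism and the fundamental class\\ of an arbitrary flat scheme-map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Grothendieck duality, fundamental class, Hochschild complex, Jacobian.}

\begin{abstract}
Lipman and Neeman proved that the fundamental class of an essentially smooth map is inverse to Verdier's isomorphism. We extend their theorem to all separated, essentially-finite-type, flat maps $f\colon X\to Z$ of noetherian schemes. The whole fundamental class is expressed, through Verdier's isomorphism for an ambient smooth scheme, by a Jacobian supertrace without denominators. The main result is that for every~$m$ the induced map $\Omega^m_f\to H^{-m}f^!\CO_Z$ is the \emph{only} extension to flat maps of the inverse of Verdier's isomorphism that commutes with localization and flat base change. This uniqueness fails if differential forms are replaced by Hochschild homology.
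\end{abstract}

\maketitle

\section*{Introduction}
\stepcounter{section}

\begin{cosa} (The fundamental class and the smooth case.)
Write $\sE$ for the category of noetherian schemes and separated essentially-finite-type maps, and $(-)^!$ for the twisted inverse image of Grothendieck duality. A flat $\sE$-map $f\colon X\to Z$, with diagonal $\delta$, has a Hochschild complex $\CH_f:=\mathsf L\delta^*\delta_*\CO_X$ and a \emph{fundamental class}
\[
\fc_f\colon \CH_f\longrightarrow f^!\CO_Z
\]
(\cite{AJL}, \cite[Definition 4.2]{LN}; see \S\ref{graphs}). Passing to homology and composing with the antisymmetrization maps $\Omega^m_f\to H^{-m}\CH_f$, one gets $\CO_X$-linear maps
\[
c^m_f\colon \Omega^m_f\longrightarrow H^{-m}f^!\CO_Z\qquad(m\ge0).
\]

For essentially smooth $g\colon P\to Z$ of relative dimension $n$, Verdier constructed an isomorphism $v_g\colon g^!\CO_Z\iso\Omega^n_g[n]$. The main theorem of Lipman and Neeman \cite[Theorem 4.5]{LN} says that
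\begin{equation}\label{LN}
c^n_g=(H^{-n}v_g)^{-1}.
\end{equation}
\end{cosa}

\begin{cosa} (Arbitrary flat maps.)
We show that Verdier's isomorphism governs the fundamental class of every flat $\sE$-map. Nothing is assumed about the base, the characteristic, or the singularities and dimensions of the fibers.

The first result is a formula. Locally $f$ comes from ring maps $R\to A\to B$, with $A$ essentially smooth over $R$, having coordinates $x_1,\dots,x_n$, and $B$ finite over $A$. Verdier's isomorphism for $A$ identifies $f^!\CO_Z$ with $\Hom_A(F,\Omega^n_A[n])$, where $(F,\phi)$ is a finite free resolution of $B$ by a differential graded algebra. Theorem~\ref{formula} gives an explicit chain map representing $\fc_f$ on the entire Hochschild complex. In particular, for $\eta\in\Omega^m_A$ and $k=n-m$, the class $c^m_f(\eta)$ is that of the cocycle
\begin{equation}\label{forms}
F_k\ni u\longmapsto(-1)^{k(k+1)/2}\,\eta\wedge\!\!\sum_{j_1<\dots<j_k}\!\!
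\str(\partial_{j_1}\phi\cdots\partial_{j_k}\phi\;\ell_u)\,dx_{j_1}\wedge\dots\wedge dx_{j_k}.
\end{equation}
Here $\partial_j=\partial/\partial x_j$, $\ell_u$ is multiplication by $u$, and $\str$ is the supertrace. For $B=A$ this is \eqref{LN}.

By \eqref{LN}, the fundamental class is \emph{an} extension to flat maps of the inverse of Verdier's isomorphism. Our main result, Theorem~\ref{unique}, is that there is no other:

\smallskip
\emph{Fix $m\ge0$. Suppose given, for all flat $\sE$-maps $f\colon X\to Z$, linear maps $\gamma_f\colon\Omega^m_f\to H^{-m}f^!\CO_Z$ that commute with localization on $X$ and flat base change on $Z$, and are inverse to Verdier's isomorphism when $X=\mathbb A^m_Z$. Then $\gamma_f=c^m_f$ for all $f$. The same holds if one considers only flat maps that are equidimensional of relative dimension $m$.}
\smallskip

This is not a matter of density of the smooth case. Singularities need not be smoothable, and $c^m_f$ can be nonzero and yet supported at embedded points (Example~\ref{embedded}).

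\begin{subrems}
(a) The fundamental class of \cite{LN} is a map of functors on $\D_{\mathsf{qc}}(Z)$. By \cite[Proposition 4.3]{LN}, it is recovered from its value $\fc_f$ at $\CO_Z$ by tensoring.

(b) We use \eqref{LN} as a normalization, and do not reprove it.

(c) The uniqueness theorem becomes false when $\Omega^m_f$ is replaced by $H^{-m}\CH_f$, already for $m=2$ (Example~\ref{sharp}). We do not decide whether the derived-category maps $\fc_f$ are characterized by naturality together with \eqref{LN} for all $n$ at once.
\end{subrems}
\end{cosa}

\begin{small}
\begin{cosa} (Earlier work, and sources of the methods.)
Nayak and Sastry \cite{NS} made explicit the traces and residues attached to Verdier's isomorphism. They related it to the regular differentials of Kunz and Waldi, for generically smooth equidimensional maps of excellent schemes without embedded points. For affine flat maps, \cite[Theorem 4.2.4]{ILN} describes $\fc_f$ through a different model of $f^!$, not involving differential forms. The case of finite flat maps is treated in \cite{AJL}. In \cite[\S0.6]{AJL} it is asked how $\fc_f$ can be made concrete in general, and how it relates to the trace property that characterizes the class of Ang\'eniol and El Zein \cite{AE} in characteristic zero. See Corollary~\ref{cor}(a).

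In characteristic zero, Lejeune-Jalabert expressed the classical fundamental class of a Cohen--Macaulay space through $\frac1{k!}\,d\phi_1\cdots d\phi_k$; see \cite{AL}, and \cite{LW} for an extension by means of residue currents. Ordered products of derivatives and of divided differences, which avoid such denominators, are borrowed here from the theory of matrix factorizations \cite{PV}, \cite{CM}. The degenerations in Section~\ref{sec:unique} are variants of deformation to the normal cone \cite{BFM}.
\end{cosa}
\end{small}

\section{Preliminaries}

\begin{cosa}\label{duality}
For scheme-maps, $f_*$ and $f^*$ denote derived functors, and $\times$ is the product over $Z$. We use the following facts (\cite[\S4.8]{Li}, \cite{Nk}).

(D1) For proper $f$, the functor $f^!$ is right-adjoint to $f_*$, compatibly with composition. For essentially \'etale $f$, one has $f^!=f^*$.

(D2) To a fiber square $fv=ug$ with $u$ flat is attached an isomorphism $\beta\colon v^*f^!\iso g^!u^*$ on $\D^+_{\mathsf{qc}}$, transitive for horizontal and vertical juxtaposition of squares. If $f$ is proper, $\beta$ is adjoint to $g_*v^*f^!\cong u^*f_*f^!\to u^*$. If $f$ or $u$ is essentially \'etale, $\beta$ is the isomorphism given by pseudofunctoriality.

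(D3) Every $\sE$-map is an essentially \'etale monomorphism followed by a proper map.

By a \emph{localization} we mean an open immersion or a map of the form $\spec S^{-1}B\to\spec B$. The fundamental class commutes with localization on $X$ and with flat base change on $Z$ (\cite[2.5, 3.1, 5.1]{AJL}).
\end{cosa}

\begin{cosa}\label{graphs}
Let $g\colon P\to Z$ and $h\colon T\to Z$ be $\sE$-maps, with $h$ flat, and let $q_1,q_2$ be the projections of $T\times P$. For a $Z$-map $t\colon T\to P$ with graph $\Gamma_t$, let $\kappa(t)$ be the composite
\[
\Gamma_{t*}\CO_T=\Gamma_{t*}\Gamma_t^!q_1^!\CO_T\longrightarrow q_1^!\CO_T\xrightarrow{\ \beta^{-1}}q_2^*g^!\CO_Z .
\]
For flat $f\colon X\to Z$, we call $\kappa_f:=\kappa(\id_X)$ the \emph{kernel} of $f$. By definition, $\fc_f$ is $\delta^*\kappa_f$ followed by the natural isomorphism $\delta^*q_2^*f^!\CO_Z\cong f^!\CO_Z$.

\begin{sublem}\label{graph}
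\textup{(a)} One has $\mathsf R\CH om(\Gamma_{t*}\CO_T,\,q_2^*g^!\CO_Z)\cong\Gamma_{t*}\CO_T$, with $\kappa(t)$ corresponding to $1$.

\textup{(b)} Let $t=it'$, with $i\colon P'\to P$. If $i$ is finite, then $\kappa(t)$ and $\kappa(t')$ correspond under the adjunction between $(1\times i)_*$ and $(1\times i)^!$ and the isomorphism $\beta$. If $i$ is an essentially \'etale monomorphism, then $\kappa(t')=(1\times i)^*\kappa(t)$.

\textup{(c)} For any $\sE$-map $s\colon T'\to T$ with $T'$ flat over $Z$, one has $\kappa(ts)=(s\times1)^*\kappa(t)$.
\end{sublem}

\begin{proof}
Assertion (a) is sheafified duality for the closed immersion $\Gamma_t$, since $\Gamma_t^!q_1^!=\id$.

For (b), vertical transitivity of $\beta$ leaves us to compare the counits of $\Gamma_t$ and $\Gamma_{t'}$. For finite $i$, apply (D1) to $\Gamma_t=(1\times i)\Gamma_{t'}$. For a monomorphism $i$, the map $\Gamma_{t'}$ is the base change of $\Gamma_t$ by $1\times i$, and the two descriptions of $\beta$ in (D2) for this square give the assertion.

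In (c), the natural map $(s\times1)^*\Gamma_{t*}\CO_T\to\Gamma_{ts*}\CO_{T'}$ is an isomorphism, because flatness of $T$ and $T'$ over $Z$ makes $s$ and $q_1$ tor-independent. By (D3) and (b) we may assume that $g$ is proper. Then by (D2), $\kappa(t)$ is the unique map for which the composite
\[
\CO_T=q_{1*}\Gamma_{t*}\CO_T\longrightarrow q_{1*}q_2^*g^!\CO_Z\cong h^*g_*g^!\CO_Z\longrightarrow\CO_T
\]
is the identity. Apply $s^*$. Since the base-change maps for direct images are functorial and transitive \cite[3.7.2]{Li}, the map $(s\times1)^*\kappa(t)$ has the property that characterizes $\kappa(ts)$.
\end{proof}

By (b), (c) and (D2), $\kappa_f$ restricts on $U\times U$ to the kernel of $U\to V$, for any open $U\subset X$ lying over an open $V\subset Z$. By (a), these restrictions, for $U$ running through a covering of $X$, determine $\kappa_f$.
\end{cosa}

\begin{cosa}\label{charts}
Let $f\colon\spec B\to\spec R$ be a flat $\sE$-map. A \emph{chart} for $f$ consists of an essentially smooth $R$-algebra $A$, elements $x_1,\dots,x_n\in A$ whose differentials form a basis of $\Omega_A:=\Omega_{A/R}$, and a finite $R$-algebra map $A\to B$. Every flat $\sE$-map has charts locally; one can take for $A$ a localized polynomial ring. Write $f=gi$ for the corresponding factorization. Finite duality and $v_g$ give identifications
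\begin{equation}\label{ident}
f^!\CO_Z=\mathsf R\!\Hom_A(B,\Omega^n_A[n]),\qquad H^{-m}f^!\CO_Z=\Ext^{n-m}_A(B,\Omega^n_A).
\end{equation}
These do not involve the $x_j$. They respect flat base change and finite products of algebras $B$, by \S\ref{duality} and \eqref{LN}. We trivialize $\Omega^n_A$ by $dx_1\wedge\dots\wedge dx_n$.

An $R$-flat finite $A$-module has projective dimension at most $n$: its $n$-th syzygy is $R$-flat and is projective on each fiber.

A \emph{model} of $B$ is a commutative differential graded (dg) $A$-algebra $F=\oplus_{j\ge0}F_j$, with a finite homogeneous $A$-basis containing $1$, and a quasi-isomorphism of dg $A$-algebras $F\to B$. Models exist locally on $\spec A$ (cf.~\cite[\S2]{Av}). Indeed, map onto $B$ an algebra $F_0=A[y_1,\dots,y_r]/(p_1(y_1),\dots,p_r(y_r))$ with monic $p_j$. Adjoin variables in positive degrees to kill homology, and divide by the acyclic dg ideal $F_{>n+1}+\phi F_{n+2}$, where $\phi$ is the differential. The top term is then projective.

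The degree of a homogeneous element $u$ is $|u|$, and the Koszul sign rule is in force. We view $\phi$, and left multiplication $\ell_u$ by $u\in F$, as matrices over $A$; maps defined on $A$ are applied to matrices entrywise. The supertrace $\str$ is the alternating sum of the traces of the diagonal blocks.

Put $F^e:=F\otimes_RF$. As $F$ and $B$ are $R$-flat, $F^e\to B^e$ and $F\otimes_RA\to B\otimes_RA$ are quasi-isomorphisms. The resulting equivalences of derived categories commute with restriction of scalars, hence with its adjoints. So we may compute with $F$ in place of $B$. Then $f^!\CO_Z$ becomes $F^\vee[n]$, where $F^\vee:=\Hom_A(F,A)$, and the target of $\kappa_f$ becomes
\begin{equation}\label{target}
(F\otimes_RF^\vee)[n]=\Hom_A(F,\,F\otimes_RA)[n].
\end{equation}
\end{cosa}

\begin{cosa}\label{bar}
Let $\W:=\oplus_{m\ge0}F[1]^{\otimes_R m}$. It is spanned by words $w=[a_1|\cdots|a_m]$. With $e_i:=\sum_{j\le i}(|a_j|+1)$, the degree of $w$ is $e_m$, and $\W$ has the differential
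\[
bw=-\sum_{i=1}^m(-1)^{e_{i-1}}[\cdots|\phi a_i|\cdots]+\sum_{i=1}^{m-1}(-1)^{e_i}[\cdots|a_ia_{i+1}|\cdots].
\]
The bar complex $\Br F:=F\otimes_R\W\otimes_RF$ has the differential given by $D[\,]=0$,
\[
Dw=bw+a_1[a_2|\cdots|a_m]-(-1)^{e_{m-1}}[a_1|\cdots|a_{m-1}]a_m\qquad(m>0),
\]
and the Leibniz rule. It is a K-flat resolution of $F$ over $F^e$. Hence $\CH_f$ is represented by $\Br F\otimes_{F^e}F=\W\otimes_RF$.

As in \cite{LN}, a sign must be chosen. We identify $\Omega^1$ with the conormal sheaf of the diagonal (also in the construction of $v_g$) in such a way that $da$ goes to the homology class of $[a]$. Antisymmetrization then takes $da_1\wedge\dots\wedge da_m$ to the class of $\sum_\pi\sgn(\pi)[a_{\pi(1)}|\cdots|a_{\pi(m)}]$.
\end{cosa}

\section{The Jacobian formula}

\begin{cosa}\label{cocycle}
Fix a chart and a model. Let $I$ be the kernel of $A^e\to A$, and $\Lambda$ the $I$-adic completion of $A^e$. Since $A$ is formally \'etale over $R[x_1,\dots,x_n]$, we have $\Lambda=A[[\xi_1,\dots,\xi_n]]$ with $\xi_j:=1\otimes x_j-x_j\otimes1$. For the same reason there are unique $R$-algebra maps $\sigma_i\colon A\to\Lambda$ $(0\le i\le n)$, reducing to the identity modulo $I$, such that $\sigma_i(x_j)$ is $1\otimes x_j$ for $j\le i$ and $x_j\otimes1$ for $j>i$. Uniqueness of liftings gives $\sigma_0a=a\otimes1$, $\sigma_na=1\otimes a$, and $\sigma_i\equiv\sigma_{i-1}$ modulo $\xi_i$. The divided differences $\Delta_i:=(\sigma_i-\sigma_{i-1})/\xi_i$ satisfy
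\begin{equation}\label{leibniz}
\Delta_i(aa')=\sigma_{i-1}(a)\Delta_i(a')+\Delta_i(a)\sigma_i(a'),\qquad\Delta_i\equiv\partial_i \pmod I .
\end{equation}

Let $\M:=(F\otimes_RF^\vee)\otimes_{A^e}\Lambda=\Hom_A(F,F\otimes_A\Lambda)$. This dg $F$-bimodule consists of square matrices $\alpha$ over $\Lambda$, with
\[
a\alpha a'=\sigma_0(\ell_a)\,\alpha\,\sigma_n(\ell_{a'}),\qquad
d\alpha=\sigma_0(\phi)\alpha-(-1)^{|\alpha|}\alpha\,\sigma_n(\phi).
\]
As $\Lambda$ is flat over $A^e$ and $B^e$ is noetherian, the functors $\Ext^j_{B^e}(B,-)$ commute with $-\otimes_{A^e}\Lambda$ on bounded complexes. Their values are killed by $I$, hence are unchanged by this operation. So nothing is lost by regarding $\kappa_f$ as a map $F\to\M[n]$ in $\D(F^e)$.

A \emph{filling} of a word $w=[a_1|\cdots|a_m]$ is a sequence $(Y_1,\dots,Y_n)$ of matrices, obtained by choosing $m$ of the $n$ positions, placing $\ell_{a_1},\dots,\ell_{a_m}$ there in this order, and placing $-\phi$ in each other position. Summing over the $\binom nm$ fillings, set
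\begin{equation}\label{KJ}
\begin{aligned}
K(w)&:=\sum(-1)^{\sum_i(n-i)|Y_i|}\;\Delta_1Y_1\cdots\Delta_nY_n,\\
J(w)&:=\sum(-1)^{\sum_i(n-i)|Y_i|}\;\partial_1Y_1\cdots\partial_nY_n .
\end{aligned}
\end{equation}
Thus $J$ is $K$ modulo $I$. Extend $K$ to $\Br F$ by $K(awa'):=(-1)^{n|a|}aK(w)a'$.

\begin{sublem}\label{chain}
One has $dK=(-1)^nKD$. In other words, $K$ is a map of dg bimodules $\Br F\to\M[n]$.
\end{sublem}

\begin{proof}
The $R$-linear maps from $\W$ to the graded algebra of matrices over $\Lambda$ form a dg algebra, with
\[
(\alpha\alpha')(w)=\sum_{w=w'w''}(-1)^{|\alpha'||w'|}\alpha(w')\alpha'(w''),\qquad\dd\alpha=-(-1)^{|\alpha|}\alpha\circ b;
\]
and likewise over $A$. Let $r$ be the map of degree $-1$ with $r[\,]=-\phi$, $r[a]=\ell_a$, and $r=0$ on longer words. Then $\dd r=r^2$. Indeed, on words of length $0$, $1$, $2$ this says respectively that $\phi^2=0$, that $\ell_{\phi a}=\phi\ell_a-(-1)^{|a|}\ell_a\phi$, and that $\ell_{aa'}=\ell_a\ell_{a'}$; and on longer words both sides vanish. By \eqref{leibniz},
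\[
\dd(\Delta_ir)=\sigma_{i-1}(r)\,\Delta_ir+\Delta_ir\,\sigma_i(r).
\]
On $\W$ we have $K=(-1)^{n(n-1)/2}\Delta_1r\cdots\Delta_nr$. The Leibniz rule gives a telescoping sum, whence
\[
\dd K=\sigma_0(r)K-(-1)^nK\sigma_n(r).
\]
Evaluate on $w$. The left side is $-(-1)^nK(bw)$. On the right, the terms involving $r[\,]$ add up to $-dK(w)$, and the others to $(-1)^nK(Dw-bw)$.
\end{proof}
\end{cosa}

\begin{thm}\label{formula}
Let $f\colon X\to Z$ be any flat $\sE$-map.

\textup{(i)} The kernel $\kappa_f$ is the unique map $\delta_*\CO_X\to q_2^*f^!\CO_Z$ that is represented by $K$ in every local chart with a model.

\textup{(ii)} In any such chart, the derived-category map $\fc_f$ is represented by the $F$-linear chain map
\[
\W\otimes_RF\longrightarrow\Hom_A(F,\Omega^n_A[n]),\qquad
w\otimes a\longmapsto\big(u\mapsto\str(J(w)\,\ell_{au})\,dx_1\wedge\dots\wedge dx_n\big).
\]
\end{thm}

\begin{proof}
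The multiplication $F\otimes_RF^\vee\to F^\vee$ is adjoint to the isomorphism $\delta^*q_2^*F^\vee\cong F^\vee$. It extends to the map $\M\to F^\vee$ taking $\alpha$ to the functional $u\mapsto\str(\bar\alpha\ell_u)$, where $\bar\alpha$ is $\alpha$ modulo $I$. To check this, note that for $a\in F$ and $\psi\in F^\vee$, the endomorphism $u\mapsto a\psi(u)$ has supertrace $(-1)^{|a||\psi|}\psi(a)$. Since $\Br F$ is K-flat, it follows that $\delta^*$ takes the class of $K$ to the class of the map in (ii). In view of \S\ref{graphs}, it remains to show that in a given chart $K$ represents $\kappa_f$.

Suppose first that $F=B=A$, so that $f=g$, and write $K_A$ for $K$. By Lemma~\ref{graph}(a), $K_A$ represents $a\kappa_g$ for some $a\in A$. Hence $a\fc_g$ takes the class of $\sum_\pi\sgn(\pi)[x_{\pi(1)}|\cdots|x_{\pi(n)}]$ to $\det(\partial_ix_j)=1$. By \eqref{LN}, so does $\fc_g$. Thus $a=1$.

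In general, $\M$ is the value at $F\otimes_A\Lambda$ of the right adjoint of restriction along $F\otimes_RA\to F^e$, the counit being evaluation at $1\in F$. By Lemma~\ref{graph}(b), $\kappa_f$ is the unique map $F\to\M[n]$ whose composite with this counit is $\kappa(i)$. By Lemma~\ref{graph}(c), $\kappa(i)=(i\times1)^*\kappa_g$, which by the preceding case is represented by
\[
1\otimes K_A\colon F\otimes_A\Br A\longrightarrow(F\otimes_A\Lambda)[n].
\]
The natural map $F\otimes_A\Br A\to\Br F$ is a map of resolutions of $F$ over $F\otimes_RA$. So it suffices to check that $K(w)(1)=1\otimes K_A(w)$ for each word $w$ with letters in $A$. If the length of $w$ exceeds $n$, both sides are zero. If it is less than $n$, then $K_A(w)=0$, and $K(w)$ kills $1$ because it has negative degree. If it equals $n$, then $K(w)$ is the scalar matrix $K_A(w)$, and the equality holds since $1$ is a basis vector.
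\end{proof}

\begin{cor}\label{cor}
In a chart, let $(F,\phi)$ be any finite free resolution of the $A$-module $B$, and define $\ell_u$ by any chain map $F\otimes_AF\to F$ lifting the multiplication of $B$. For $\eta\in\Omega^m_A$ and $k=n-m$, the class $c^m_f(\eta)\in\Ext^k_A(B,\Omega^n_A)$ is represented by \eqref{forms}. In particular\textup{:}

\textup{(a)} \textup{(Trace property.)} If $m=n$, then $c^n_f(\eta)$ is the map $b\mapsto\tr(b)\eta$, where $\tr(b)$ is the trace of multiplication by $b$ on the perfect $A$-module $B$.

\textup{(b)} If $F_0=A$ and $F$ has length $k$, then $c^m_f(\eta)$ is represented by
\[
(-1)^{k(k+1)/2}\sum_{j_1<\dots<j_k}\partial_{j_1}\phi_1\cdots\partial_{j_k}\phi_k\;\,\eta\wedge dx_{j_1}\wedge\dots\wedge dx_{j_k}.
\]

\textup{(c)} If $F$ is the Koszul complex of a regular sequence $h_1,\dots,h_k$, with $\phi\mathbf e_j=h_j$, then $c^m_f(\eta)$ is represented by
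\[
\mathbf e_1\wedge\dots\wedge\mathbf e_k\longmapsto(-1)^k\,\eta\wedge dh_1\wedge\dots\wedge dh_k .
\]
\end{cor}

In (b) the augmentation $F_0\to B$ is understood to be the structure map. Locally, (b) covers all Cohen--Macaulay maps of relative dimension $m$.

\begin{proof}
The question is local on $\spec A$, so we may assume that a model exists. Suppose first that $F$ is one. Let $\eta=dx_S$, where $S\subset\{1,\dots,n\}$ has complement $S'=\{j_1<\dots<j_k\}$. Apply Theorem~\ref{formula}(ii) to the antisymmetrization of $\eta$. As $\partial_i\ell_{x_j}$ is $1$ for $i=j$ and $0$ otherwise, just one term survives, namely
\[
(-1)^{k+\sum_{j\in S'}(n-j)}\str(\partial_{j_1}\phi\cdots\partial_{j_k}\phi\;\ell_u)\,dx_1\wedge\dots\wedge dx_n .
\]
Since $\sum_{j\in S'}(n-j)=\binom k2+\#\{(i,j)\in S\times S':i>j\}$, this is \eqref{forms}.

For any resolution, differentiating $\phi^2=0$ shows that each $\partial_j\phi$ is a cycle in the endomorphism complex. Hence so is $\vartheta:=\partial_{j_1}\phi\cdots\partial_{j_k}\phi$. Let $\alpha\colon F\to F'$ and $\alpha'\colon F'\to F$ be homotopy-inverse maps of resolutions. Differentiating $\alpha\phi=\phi'\alpha$ shows that $\alpha\,\partial_j\phi$ and $\partial_j\phi'\,\alpha$ are homotopic, so that $\alpha'\vartheta'\alpha$ is homotopic to $\vartheta$. The maps $u\mapsto\ell'_{\alpha u}$ and $u\mapsto\alpha\ell_u\alpha'$ are homotopic too, since both come from liftings $F\otimes_AF'\to F'$ of the multiplication. As $\str$ is a chain map that kills graded commutators, the class of \eqref{forms} is independent of all choices.

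Now (a) is the case $k=0$. In (b), $\str(\vartheta\ell_u)=\vartheta(\ell_u1)$, and $u\mapsto\ell_u1$ is homotopic to the identity. For (c), $\vartheta$ takes $\mathbf e_1\wedge\dots\wedge\mathbf e_k$ to $(-1)^{k(k-1)/2}\det(\partial_{j_p}h_q)$.
\end{proof}

\begin{ex}\label{embedded}
Let $R=\mathbb Q[\epsilon]/(\epsilon^2)$, $A=R[x]$ and $B=A[y]/(xy,\,y^2-\epsilon y)$. Then $f$ is flat and equidimensional of relative dimension $1$. A model has basis $1,y$ in degree $0$ and $\mathbf e$ in degree $1$, with $\phi\mathbf e=xy$, $y^2=\epsilon y$ and $y\mathbf e=\epsilon\mathbf e$. Here $\str(\partial\phi\,\ell_{\mathbf e})=\epsilon$. So $c^0_f(1)$ is the nonzero element $-\epsilon\,dx$ of $\Ext^1_A(B,\Omega_A)=\Omega_A/x\Omega_A$.
\end{ex}

\section{Uniqueness of the fundamental class}\label{sec:unique}

\begin{cosa}
Fix $m\ge0$. Let $\sC$ be either the class of all flat $\sE$-maps, or the class of those that are \emph{equidimensional of relative dimension} $m$, meaning that at each generic point of each fiber the residue field extension has transcendence degree $m$.

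A \emph{natural family} on $\sC$ assigns to each $f\colon X\to Z$ in $\sC$ an $\CO_X$-linear map $\gamma_f\colon\Omega^m_f\to H^{-m}f^!\CO_Z$, compatibly with localizations $X'\to X$ and with base change by flat $\sE$-maps $Z'\to Z$. By \S\ref{duality}, $(c^m_f)$ is such a family.
\end{cosa}

\begin{thm}\label{unique}
For any natural family on $\sC$ there are elements $a_Z\in\Gamma(Z,\CO_Z)$ such that $\gamma_f=a_Zc^m_f$ for every $f\colon X\to Z$ in $\sC$. In particular, $(c^m_f)$ is the only natural family that is inverse to Verdier's isomorphism for the projections $\mathbb A^m_Z\to Z$.
\end{thm}

The proof follows five lemmas. The idea is that a natural family gives an additive invariant of \emph{modules}. This lets us replace a given algebra by a simpler one over which it is a module, and then take resolutions.

\begin{cosa}\label{rules}
From now on, base rings $R$ are noetherian, and changes of base ring are essentially of finite type. Fix $k\ge0$, put $n=m+k$, and let
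\[
A=R[x_1,\dots,x_n]=R[t_1,\dots,t_m,y_1,\dots,y_k].
\]
Call an $A$-module or $A$-algebra \emph{admissible} if it is finite over $A$ and flat over $R$. For an admissible module $N$, set $E(N):=\Ext^k_A(N,A)$. The pullback of $e\in E(N)$ along a map $N'\to N$ is written $e|_{N'}$. Free resolutions of $N$ remain resolutions after any base change $R\to R'$, so there are transitive maps $E(N)\to E(N_{R'})$.

A \emph{rule of type} $(m,k)$ assigns to each $R$ and each admissible algebra $B$ an element $\gamma(B)\in E(B)$, compatibly with isomorphisms, finite products and flat base change. By \eqref{ident}, a natural family on all flat maps yields a rule for each $k$:
\begin{equation}\label{rule}
\gamma_f(dt)=\gamma(B)\,dt\wedge dy,\qquad dt:=dt_1\wedge\dots\wedge dt_m,\quad dy:=dy_1\wedge\dots\wedge dy_k .
\end{equation}
\end{cosa}

\begin{lem}\label{basechange}
A rule commutes with every change of base ring, flat or not.
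\end{lem}

\begin{proof}
It suffices to treat a surjection $R\to\bar R=R/\mathfrak a$. Let $S:=R[u,w]/(uw,\mathfrak aw)$. The ring $S[1/u]=R[u,u^{-1}]$ is flat over both $S$ and $R$. So the image of $\gamma(B_S)$ in $E(B)[u]$, under $S\to S/(w)=R[u]$, agrees with $\gamma(B)$ in $E(B)[u,u^{-1}]$, and therefore equals $\gamma(B)$. Similarly $S[1/w]=\bar R[w,w^{-1}]$, and the image of $\gamma(B_S)$ under $S\to\bar R[w]$ is $\gamma(B_{\bar R})$. The map $S\to\bar R$ killing $u$ and $w$ factors through both $R[u]$ and $\bar R[w]$. Hence $\gamma(B)$ maps to $\gamma(B_{\bar R})$.
\end{proof}

For an admissible algebra $B$ and an admissible $B$-module $M$, let $B\ltimes M$ be the trivial square-zero extension, and set
\[
\tau_B(M):=\gamma(B\ltimes M)|_B-\gamma(B)\in E(B).
\]

\begin{lem}\label{additive}
Let $B\to B'$ be a map of admissible algebras.

\textup{(i)} $\tau_B(B')=\gamma(B')|_B$.

\textup{(ii)} $\tau_B$ is additive on short exact sequences of admissible $B$-modules.

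\textup{(iii)} $\tau_{B'}(M)|_B=\tau_B(M)$ for every admissible $B'$-module $M$.

\textup{(iv)} For a bounded complex $P$ of admissible $B$-modules, $\tau_B(P):=\sum_j(-1)^j\tau_B(P_j)$ depends only on the isomorphism class of $P$ in $\D(B)$.
\end{lem}

\begin{proof}
Let $C$ be an admissible $B$-algebra. Let $\widetilde C$ be a $B[\lambda]$-algebra, admissible for the base ring $R[\lambda]$, such that $\widetilde C[\lambda^{-1}]\cong C[\lambda,\lambda^{-1}]$ over $B[\lambda]$. By flat base change, the polynomial $\gamma(\widetilde C)|_{B[\lambda]}\in E(B)[\lambda]$ is the constant $\gamma(C)|_B$. So by Lemma~\ref{basechange},
\begin{equation}\label{degenerate}
\gamma(\widetilde C/\lambda\widetilde C)|_B=\gamma(C)|_B .
\end{equation}
If $C=B\oplus V$ with $V$ an ideal, we can take $\widetilde C=B[\lambda]\oplus\lambda V[\lambda]$. Its reduction modulo $\lambda$ is $B\ltimes V$, and thus
\begin{equation}\label{augmented}
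\gamma(C)|_B=\gamma(B)+\tau_B(V).
\end{equation}

Taking $C=B\times B'$ in \eqref{augmented} gives (i). Taking $C=(B\ltimes M)\times B'$ then gives
\[
\tau_B(M\oplus B')=\tau_B(M)+\tau_B(B').
\]
Use this with $B'=B\ltimes M'$, and then with $B'=B$ to cancel the summand $B$ on both sides. The result is $\tau_B(M\oplus M')=\tau_B(M)+\tau_B(M')$.

Given $0\to M'\to M\to M''\to0$, the submodule $\widetilde M:=M'[\lambda]+\lambda M[\lambda]$ of $M[\lambda]$ is an extension of $\lambda M''[\lambda]$ by $M'[\lambda]$. So it is flat over $R[\lambda]$, and its reduction modulo $\lambda$ is $M'\oplus M''$. Now \eqref{degenerate} for $B[\lambda]\ltimes\widetilde M$ gives (ii).

By (i), $\tau_{B'}(M)|_B=\tau_B(B'\oplus M)-\tau_B(B')$, whence (iii).

The kernel of a surjection of admissible modules is admissible. So $\tau_B$ vanishes on bounded acyclic complexes, by (ii), and is invariant under quasi-isomorphism. Two complexes as in (iv) that are isomorphic in $\D(B)$ receive quasi-isomorphisms from a common resolution by finite free $B$-modules. Truncating it far enough to the left, one gets a bounded complex of admissible modules with the same property. This proves (iv).
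\end{proof}

\begin{lem}\label{detect}
Let $\gamma$ be a nonzero rule of type $(m,k)$. Then for some base ring $R$ there are monic polynomials $h_i\in R[x_i]$ $(1\le i\le n)$ with the following property. If $N$ is the $m$-th syzygy of $L:=A/(h_1,\dots,h_n)$ in its Koszul resolution, and $B_0:=A\ltimes N$, then $\tau_{B_0}(M)|_N\ne0$ for some admissible $B_0$-module $M$.
\end{lem}

Note that $N=L$ if $m=0$. In general $N$ is flat over $R[t]$, since $L$ has projective dimension at most $m$ over that ring.

\begin{proof}
Let $e:=\gamma(B)\ne0$, and let $F$ be a finite projective resolution of $B$ over $A$. Choose a maximal ideal $\mathfrak n$ of $A$ at which $e$ is nonzero, and localize $R$ at $\mathfrak n\cap R$. By the Nullstellensatz, $\mathfrak n$ now contains a monic polynomial in $R[x_i]$ for each $i$. Let the $h_i$ be high powers of these. By Krull's intersection theorem, applied to the cokernel of $F_{k-1}^\vee\to F_k^\vee$, the image $\bar e$ of $e$ in $H^k\Hom_L(\bar F,L)$ is nonzero, where $\bar F:=F\otimes_AL$.

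The algebra $L$ is a tensor product of monogenic finite free $R$-algebras, so $\Hom_R(L,R)$ is a free $L$-module on one generator $\rho$. Thus $\rho\bar e$ is a nonzero class in the cohomology of $\bar F^*:=\Hom_R(\bar F,R)$. Let $Q$ be the cokernel of $\bar F_{k-1}^*\to\bar F_k^*$. The projection $\bar F_k^*\to Q$ is a cycle in $\bar F_k\otimes_RQ$, and $\rho\bar e\otimes1$ sends this cycle to the class of $\rho\bar e$ in $Q$, which is not zero. Hence after the base change $R\to R\ltimes Q$, allowed by Lemma~\ref{basechange}, the map $e\colon B\to A[k]$ induces a nonzero map $\operatorname{Tor}^A_k(B,L)\to L$.

By self-duality of the Koszul complex, this last map is the composition map $\Ext^m_A(L,B)\to\Ext^n_A(L,A)$. So $e\circ\alpha\ne0$ for some $\alpha\colon L\to B[m]$. Such an $\alpha$ factors as $L\to N[m]$ followed by $\nu[m]$, for some module map $\nu\colon N\to B$. The pullback of $e$ along $\nu$ is then nonzero.

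Finally, change the base to $R[\epsilon]/(\epsilon^2)$ and replace $\nu$ by $\epsilon\nu$. The pullback of $e$ is multiplied by $\epsilon$ and remains nonzero. But now $\nu(N)^2=0$, so $\nu$ extends to an algebra map $B_0\to B$. By Lemma~\ref{additive}(i), we can take $M=B$.
\end{proof}

\begin{lem}\label{zero}
A rule $\gamma$ of type $(0,k)$ vanishes in each of the following cases.

\textup{(a)} $k=0$, and $\gamma(R)=0$ for every base ring $R$.

\textup{(b)} $k>0$, and $\gamma(C)=0$ whenever $C$ is finite over the base ring.
\end{lem}

\begin{proof}
(a) Here $E(N)=\Hom_R(N,R)$. The rule vanishes on finite \'etale algebras, since locally they split after a faithfully flat base change. Let $C$ be admissible and $b\in C$. We may assume that $C$ is free, of rank $r>0$.

Let $G$ be the generic $r\times r$ matrix over $S:=R[G_{ij}]$, with characteristic polynomial $\chi$. Let $B:=S[u]/(\chi(u))$ act on $M:=S^r$ through $G$. Let $\Delta\in S$ be the product of the discriminant of $\chi$ and $\det(\mathbf e,G\mathbf e,\dots,G^{r-1}\mathbf e)$, where $\mathbf e$ is the first basis vector. It is nonzero modulo every prime of $R$, hence is a nonzerodivisor. Over $S[1/\Delta]$, the algebra $B$ is \'etale and $M\cong B$, so there $\tau_B(M)=\gamma(B)=0$. Therefore $\tau_B(M)=0$ over $S$. Specialize $G$ to the matrix of multiplication by $b$ on $C$. By Lemmas~\ref{basechange} and~\ref{additive}(i), $\tau_B(M)(u)$ specializes to $\gamma(C)(b)$, which is thus zero.

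(b) By Lemma~\ref{detect}, it suffices to show that $\tau_{B_0}(M)|_L=0$ for $B_0=A\ltimes L$ and any admissible $B_0$-module $M$. Let $M'$ be the $A$-module $M$ with $L$ acting as zero. Lemma~\ref{additive}(iii), for the projection $B_0\to A$, gives $\tau_{B_0}(M')|_L=0$.

Since $h_iL=0$, multiplication by $h_i$ is a $B_0$-linear map $M\to M'$. So in the Koszul complex of $h_1,\dots,h_k$ on $M$, we can replace the term of degree $0$ by $M'$, and still have a complex $P$ of $B_0$-modules. As $k>0$,
\[
\tau_{B_0}(P)=\tau_{B_0}(M')-\tau_{B_0}(M).
\]
It remains to see that $\tau_{B_0}(P)=0$.

Let $\mathfrak h:=(h_1,\dots,h_k)$. For large $q$, the subcomplex of $P$ with $\mathfrak h^{q-j}P_j$ in degree $j$ is acyclic. Indeed, it is the degree-$q$ part of a Koszul complex on the Rees module of $M$, whose homology is finitely generated and is killed by the irrelevant ideal of the Rees algebra. So $P$ is quasi-isomorphic to a bounded complex of finite modules over
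\[
C:=\big(A/(h_1^q,\dots,h_k^q)\big)\ltimes L,
\]
an algebra that is finite and free over $R$. This complex has finite flat dimension over $R$, so a truncated free resolution replaces it by a bounded complex $P'$ of admissible $C$-modules. By Lemma~\ref{additive}(iii) and (iv), $\tau_{B_0}(P)=\tau_C(P')|_{B_0}$. And $\tau_C=0$ by hypothesis.
\end{proof}

\begin{lem}\label{cone}
Let $\gamma$ come from a natural family via \eqref{rule}, and let $B$ be admissible and flat over $R[t]$. Regard $B[z_1,\dots,z_m]$ as an admissible algebra for the base ring $R[t]$ and the coordinates $(z,y)$. Then $\gamma(B[z])\in E(B)[z]$ is the constant $\gamma(B)$.
\end{lem}

\begin{proof}
Let $S:=R[s_1,\dots,s_m,\lambda]$, and map $A$ to $\widetilde A:=S[z,y]$ by $t_i\mapsto s_i+\lambda z_i$. Then $\widetilde A=A[\lambda,z]$. The algebra $\widetilde B:=B\otimes_A\widetilde A=B\otimes_{R[t]}S[z]$ is flat over $S$, and $E(\widetilde B)=E(B)[\lambda,z]$.

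Over $S[\lambda^{-1}]$, the pair $(\widetilde A,\widetilde B)$ is obtained from $(A,B)$ by flat base change and the change of coordinates $t=s+\lambda z$. This change of coordinates multiplies both sides of \eqref{rule} by the same power of $\lambda$. Hence $\gamma(\widetilde B)=\gamma(B)$ after inverting $\lambda$, and so already in $E(B)[\lambda,z]$. Now set $\lambda=0$, using Lemma~\ref{basechange}.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{unique}}]
For $g\colon\mathbb A^m_Z\to Z$, the map $c^m_g$ is an isomorphism of invertible sheaves. So $\gamma_g=ac^m_g$ for a function $a$ on $\mathbb A^m_Z$. Let $a_Z$ be its restriction to the zero section. Then $(\gamma_f-a_Zc^m_f)$ is again a natural family. So we may assume that all $a_Z$ vanish, and must prove that $\gamma=0$. The last assertion of the theorem will then follow from \eqref{LN}.

\emph{Step 1: algebras finite and flat over $R[t]$.} For $C$ finite and flat over $R$, the $R$-algebra $C[t]$ gives a map in $\sC$. The formula
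\begin{equation}\label{theta}
\theta(C):=\gamma(C[t])|_{t=0}
\end{equation}
defines a rule of type $(0,0)$ with $\theta(R)=0$. By Lemma~\ref{zero}(a), $\theta=0$. Lemma~\ref{cone} now gives $\gamma_f(dt)=0$ whenever $B$ is finite and flat over $R[t]$.

This holds for either choice of $\sC$. Indeed, if $B$ is flat and quasi-finite over $R[t]$, then the proofs of Lemmas~\ref{basechange} and~\ref{cone} for $B$ involve only equidimensional maps of relative dimension $m$.

\emph{Step 2: all flat maps.} Let $\sC$ be the class of all flat maps. By localization and openness of the flat locus, it suffices to treat flat $R$-algebras $B$ of finite type. Any $m$ elements of $B$ are the images of $t_1,\dots,t_m$ under some surjection $R[t,y]\to B$. So it suffices to prove that for every $k$ the rule \eqref{rule} vanishes.

Formula \eqref{theta} defines a rule $\theta$ of type $(0,k)$. Step 1 shows that $\theta(C)=0$ when $C$ is finite over $R$, because the vanishing of $\gamma_f(dt)$ does not depend on a chart. By Lemma~\ref{zero}, $\theta=0$. By Lemma~\ref{cone}, $\gamma(B)=0$ for every admissible $B$ that is flat over $R[t]$.

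Suppose that the rule $\gamma$ is not zero, and take $B_0$ and $M$ as in Lemma~\ref{detect}. The algebra $B_0$ is flat over $R[t]$. By the preceding paragraph, $\tau_{B_0}$ vanishes on all admissible $B_0$-modules that are flat over $R[t]$. But $M$ has finite flat dimension over $R[t]$ (\S\ref{charts}), so a truncated free $B_0$-resolution of $M$ consists of such modules. Hence $\tau_{B_0}(M)=0$, a contradiction.

\emph{Step 3: equidimensional maps.} Let $\sC$ be the smaller class. Let $C$ be flat and quasi-finite over $R$. After a suitable \'etale base change on $R$, some point above any given point of $\spec C$ has an open neighborhood that is finite over the base \cite[18.12.1]{EGA}. So by Step 1, $\gamma_f(dt)=0$ for the $R$-algebra $C[t]$. By Lemma~\ref{cone}, the same is true for every $B$ that is flat and quasi-finite over $R[t]$.

Now let $f\colon X\to Z$ be in $\sC$, and $x\in X$. Write $\CO_{X,x}$ as a local ring of a finite-type flat algebra $B$ over an affine open $\spec R\subset Z$. The fiber of $\spec B$ has dimension $m$ at $x$. So after shrinking, $B$ is quasi-finite over some $R[t]$ \cite[Tag 00QE]{St}, and by Zariski's Main Theorem $\spec B$ is open in the spectrum of a finite $R[t]$-algebra $B_1$. The stalk of $H^{-m}f^!\CO_Z$ at $x$ is then a localization of $\Hom_{R[t]}(B_1,R[t])$, whose associated primes lie over associated primes of $R[t]$. Thus the associated points of $H^{-m}f^!\CO_Z$ are generic points of fibers, and it suffices to show that $\gamma_f$ vanishes at each such point $x$.

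There, $\Omega^m_{f,x}$ is generated by forms $db_1\wedge\dots\wedge db_m$ such that the residues of the $b_i$ are a transcendence basis of the residue field extension. For, if $b_i$ is residually algebraic over $b_1,\dots,b_{i-1}$, one can write $b_i=(b_i+b)-b$ with $b$ residually transcendental over them, and proceed by induction on $i$. For such $b_i$, the map $R[t]\to B$ taking $t_i$ to $b_i$ is quasi-finite near $x$. It is also flat near $x$, by the fiberwise criterion, since $x$ maps to the generic point of a fiber of $\mathbb A^m_R$. Hence $\gamma_f$ kills these generators.
\end{proof}

\begin{ex}\label{sharp}
\emph{Theorem~\textup{\ref{unique}} is false, for either class $\sC$, if $\Omega^2_f$ is replaced by $H^{-2}\CH_f$.} Interchanging the factors of $X\times X$ induces a natural involution $\iota$ of $H^{-2}\CH_f$. On the standard complex it is $[a|a']\mapsto-[a'|a]$. It fixes the image of $\Omega^2_f$, so the natural maps $H^{-2}\fc_f$ and $H^{-2}\fc_f\circ\iota$ agree for essentially smooth $f$. We show that they differ in general.

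Let $R$ be the $\mathbb Q$-algebra with generators $a_i,b_i,c_i$ $(i=0,1,2)$ and relations
\[
a_ib_j+a_jb_i=b_ic_j+b_jc_i=c_ia_j+c_ja_i=0\qquad(0\le i,j\le2).
\]
The matrices
\[
G_i:=\begin{pmatrix}0&a_i&0\\0&0&b_i\\c_i&0&0\end{pmatrix}
\]
satisfy $G_iG_j+G_jG_i=0$ for all $i,j$. The alternating form $a_ib_jc_l\mapsto\sgn(i,j,l)$ is well defined on the part of $R$ of tridegree $(1,1,1)$. It takes $\tr(G_0G_1G_2)=a_0b_1c_2+a_2b_0c_1+a_1b_2c_0$ to $3$, so this trace is not zero.

Let $A:=R[x_1,x_2]$ and $G:=G_0+x_1G_1+x_2G_2$, so that $G^2=0$. Let $B:=(A[s]/(s^2))\ltimes A^3$, with $s$ acting on $A^3$ by $G$. Then $B$ is free over $A$, so it is its own model, and $f\colon\spec B\to\spec R$ is flat and equidimensional of relative dimension $2$. The chain $\zeta:=[s|s]\otimes s$ is a cycle, and $\iota\zeta=-\zeta$. By Theorem~\ref{formula}(ii), the functional $\fc_f(\zeta)\in\Hom_A(B,\Omega^2_A)$ takes $1$ to $\tr(G_1G_2G)\,dx_1\wedge dx_2$. This is not zero, as one sees by setting $x_1=x_2=0$. Hence $\fc_f(\iota\zeta)\ne\fc_f(\zeta)$.
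\end{ex}

\end{document}
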